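\documentclass[a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\fpl}{(-\Delta)^s_p}

\begin{document}
\title{A short proof of boundary regularity for singular problems\\
driven by the fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Arora, Giacomoni and Warnault on the boundary behavior and global H\"older regularity of solutions to $\fpl u=K_\delta u^{-\gamma}$ in a $C^{1,1}$ domain, where $K_\delta$ is comparable to a power $d^{-\delta}$ of the distance to the boundary. The only barriers are multiples of $d^\alpha$. We estimate their fractional $p$-Laplacian by a monotonicity argument, which uses no flattening of the boundary and is the same for all $p>1$. A comparison principle based on Fatou's lemma lets us apply these barriers to the solution itself, so no approximating problem is needed. It also gives uniqueness for all $0\le\delta<sp$.
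\end{abstract}

\section{Introduction}
This paper concerns the singular nonlocal problem
\begin{equation*}
(P)\quad\left\{
\begin{alignedat}{2}
\fpl u&=\frac{K_\delta(x)}{u^\gamma},\quad u>0&&\quad\text{in }\Omega,\\
u&=0&&\quad\text{in }\Omega^c:=\R^N\setminus\Omega.
\end{alignedat}\right.
\end{equation*}
Throughout, $\Omega\subset\R^N$ is a bounded domain of class $C^{1,1}$, and $0<s<1<p<\infty$, $\gamma>0$, $0\le\delta<sp$. We put $d(x)=\dist(x,\Omega^c)$ for $x\in\R^N$, so that $d=0$ outside $\Omega$. The weight is measurable and satisfies
\begin{equation}\label{weight}
\mathcal C_1d^{-\delta}\le K_\delta\le\mathcal C_2d^{-\delta}\quad\text{in }\Omega
\end{equation}
with $\mathcal C_1,\mathcal C_2>0$. Writing $J(t)=|t|^{p-2}t$, the operator is
\[
\fpl u(x)=\lim_{\epsilon\to0}L_\epsilon u(x),\qquad
L_\epsilon u(x)=2\int_{|z|>\epsilon}\frac{J(u(x)-u(x+z))}{|z|^{N+sp}}\,dz.
\]

\subsection{State of the art}
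For the Laplacian, the boundary behavior of solutions of singular problems goes back to Crandall, Rabinowitz and Tartar \cite{CRT} and to Lazer and McKenna \cite{LM}. For the fractional Laplacian ($p=2$), Adimurthi, Giacomoni and Santra \cite{AGS} derived sharp estimates from the Green function. For general $p$, Canino, Montoro, Sciunzi and Squassina \cite{CMSS} studied existence and uniqueness for integrable weights.

For $\fpl u=f$ with $f$ bounded, Iannizzotto, Mosconi and Squassina \cite{IMS} proved global H\"older continuity. Their key boundary estimate, that $\fpl d^s$ is bounded near $\partial\Omega$, is obtained by flattening the boundary. Hopf's lemma is in \cite{DQ1}, and data in $L^q$ are treated in \cite{IM}. Interior estimates with explicit exponents are due to Brasco, Lindgren and Schikorra \cite{BLS} for $p\ge2$ and to Garain and Lindgren \cite{GL} for $p<2$.

The boundary behavior and H\"older regularity for $(P)$ were established by Arora, Giacomoni and Warnault \cite[Theorem 1.4]{AGW}. They regularize the weight and the nonlinearity, and construct a matching family of shifted barriers by means of diffeomorphisms and a covering of $\partial\Omega$. They also use an auxiliary problem with $\gamma=0$ and the boundary estimates for the first eigenfunction. The same barrier construction is used in \cite{GKS}. Recently, in their study of large solutions, Del Pezzo and Quaas \cite{DQ2} transferred one-dimensional computations to functions of $d$ in $C^2$ domains. Their tools include a perturbation estimate for principal values, with a separate analysis for $p<2$, and the equivalence of viscosity and weak supersolutions.

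Our purpose is to reprove \cite[Theorem 1.4]{AGW} without these tools. We compare $d^\alpha$ with the corresponding function on a tangent half-space, as Ros-Oton and Serra \cite{RS2} do for linear operators. Two observations then shorten the proof. First, the integrand defining $\fpl d^\alpha(x)$ is a monotone function of $d(x+z)$. The error caused by curvature therefore telescopes when integrated over a ball, and no smoothness of $J$ or of $t_+^\alpha$ is needed to bound it; see \eqref{telescope}. Second, if a cut-off is placed inside the positive part in the usual test function for comparison, the energy of the supersolution drops out of the argument; see \eqref{minorant}. This allows barriers of infinite energy. The only result on nonlocal equations that we use without proof is the interior estimate recalled in the Appendix; \cite{AGW} also quotes its interior estimates.

\subsection{Function spaces and preliminaries}
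The letters $c,C$ denote positive constants that may change from line to line. We set $\Omega_\eta=\{x\in\Omega:d(x)<\eta\}$ and
\[
Dw(x,y)=w(x)-w(y),\qquad d\mu=\frac{dx\,dy}{|x-y|^{N+sp}},\qquad
\mathcal E(w,\phi)=\iint_{\R^{2N}}J(Dw)\,D\phi\,d\mu .
\]
The space $W_0^{s,p}(\Omega)$ consists of the $w\in L^p(\R^N)$ that vanish in $\Omega^c$ and have $[w]_{s,p}:=\|Dw\|_{L^p(\mu)}<\infty$. Its elements with compact support in $\Omega$ form the space $\mathbb T$ of test functions. We write $w\in W^{s,p}_{loc}(\Omega)$ if $w\in L^p(F)$ and $Dw\in L^p(F\times F,\mu)$ for all compact $F\subset\Omega$.

Let $\mathcal X$ be the class of $w\in W^{s,p}_{loc}(\Omega)$ that vanish in $\Omega^c$, have positive essential infimum on each compact subset of $\Omega$, and satisfy $w^\kappa\in W_0^{s,p}(\Omega)$ for some $\kappa\ge1$. Since $d$ is Lipschitz, $Ad^\alpha\in\mathcal X$ for $A>0$ and $0<\alpha\le1$: take $\kappa=1/\alpha$. As in \cite{CMSS}, the inequality $|a^\kappa-b^\kappa|\ge a^{\kappa-1}|a-b|$ for $a>0$, $b\ge0$ gives
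\begin{equation}\label{level}
\iint_{\{w>t\}\times\R^N}|Dw|^p\,d\mu\le t^{(1-\kappa)p}\,[w^\kappa]_{s,p}^p<\infty
\qquad(w\in\mathcal X,\ t>0).
\end{equation}
The support of any $\phi\in\mathbb T$ lies in some $\{w>t\}$, up to a null set. Hence $\mathcal E(w,\phi)$ converges absolutely.

\begin{define}
Let $U\subset\Omega$ be open. We call $u\in\mathcal X$ a \emph{subsolution in $U$} if
\[
\mathcal E(u,\phi)\le\int_\Omega K_\delta u^{-\gamma}\phi\,dx
\]
for all nonnegative $\phi\in\mathbb T$ vanishing outside $U$, and a \emph{supersolution in $U$} if the reverse inequality holds. A \emph{weak solution} of $(P)$ is both a subsolution and a supersolution in $\Omega$.
\end{define}
These are the weak solutions of \cite[Definition 1.1]{AGW}.

A bounded $C^{1,1}$ domain satisfies the uniform ball condition: there is $R\in(0,1]$ such that each $\xi\in\partial\Omega$ has a unit vector $e$ with
\begin{equation}\label{balls}
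B_R(\xi+Re)\subset\Omega,\qquad B_R(\xi-Re)\subset\Omega^c.
\end{equation}
We record two standard consequences.

\begin{Lem}
For all $x\in\Omega$,
\begin{equation}\label{exterior}
d(x)^{-sp}\le C\int_{\Omega^c}\frac{dy}{|x-y|^{N+sp}}.
\end{equation}
For each $x\in\Omega_{R/2}$ there is a unit vector $e$ such that, for all $z\in\R^N$,
\begin{equation}\label{taylor}
\bigl(d(x)+e\cdot z-|z|^2/R\bigr)_+\le d(x+z)\le\bigl(d(x)+e\cdot z+|z|^2/R\bigr)_+ .
\end{equation}
\end{Lem}
\begin{proof}
Let $r=d(x)$, let $\xi\in\partial\Omega$ be a point nearest to $x$, and take $e$ from \eqref{balls}. The disjoint balls $B_r(x)$ and $B_R(\xi-Re)$ touch at $\xi$, so $x=\xi+re$. Thus $\Omega^c\cap B_{3r}(x)$ contains a ball of radius $\min\{r,R\}\ge cr$, which gives \eqref{exterior}. Next, \eqref{balls} yields
\[
\bigl(R-|(R-r)e-z|\bigr)_+\le d(x+z)\le\bigl(|(R+r)e+z|-R\bigr)_+ .
\]
For $r<R/2$, we get \eqref{taylor} from $|ae\pm z|\le a\pm e\cdot z+|z|^2/(2a)$ with $a=R\pm r\ge R/2$.
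\end{proof}

\subsection{Main results}
We begin with the comparison principle.

\begin{thm}\label{WCP}
Let $u$ be a subsolution and $v$ a supersolution in an open set $U\subset\Omega$. If $u\le v$ a.e.\ in $\Omega\setminus U$, then $u\le v$ a.e.\ in $\Omega$. In particular, $(P)$ has at most one weak solution.
\end{thm}

For $U=\Omega$ and $\delta<1+s-\frac1p$, this is \cite[Theorem 1.1]{AGW}. The main theorem involves the exponent
\[
\alpha^\star=\frac{sp-\delta}{\gamma+p-1},
\]
which satisfies $\alpha^\star\ge s$ if and only if $\delta\le s(1-\gamma)$.

\begin{thm}\label{main}
Let $1<p<\infty$ and let $u$ be a weak solution of $(P)$.
\begin{enumerate}
\item[(i)] If $\delta\le s(1-\gamma)$, then for every $\epsilon\in(0,s)$
\[
c\,d^s\le u\le C_\epsilon\,d^{s-\epsilon}\ \text{ in }\Omega,\qquad u\in C^{s-\epsilon}(\R^N).
\]
\item[(ii)] If $\delta>s(1-\gamma)$, then
\[
c\,d^{\alpha^\star}\le u\le C\,d^{\alpha^\star}\ \text{ in }\Omega,\qquad u\in C^{\alpha^\star}(\R^N).
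\]
\end{enumerate}
\end{thm}

The Sobolev regularity of \cite[Corollary 1.2]{AGW} follows from the same estimates.

\begin{cor}\label{sobolev}
In case (ii), for $\theta\ge1$, we have $u^\theta\in W_0^{s,p}(\Omega)$ if and only if $\theta>\frac{sp-1}{p\alpha^\star}$.
\end{cor}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.4]{AGW}, which is stated for the minimal weak solution. We use neither minimality nor the construction of that solution, and we do not reprove its existence. For $p<2$, the H\"older exponents in \cite{AGW} are unspecified. The explicit ones above are owed to the later interior estimate of \cite{GL}.
\end{remark}

\subsection{Layout of the paper}
Section \ref{sec:comp} contains the proof of Theorem \ref{WCP}. In Section \ref{sec:bar} we compute $\fpl d^\alpha$, first in a half-space and then near $\partial\Omega$. These two sections are independent of each other. Section \ref{sec:reg} combines them to prove Theorem \ref{main} and Corollary \ref{sobolev}. The Appendix states the interior estimate.

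\section{Comparison principle}\label{sec:comp}
The natural test function is $(u-v-t)_+$ with $t>0$; compare \cite{LL,CMSS}. It need not have compact support, so we cut off $u$ first.

\begin{proof}[Proof of Theorem \ref{WCP}]
Fix $t>0$ and let $E=\{u>t\}$. The functions $\chi_n=1-1/\max\{nd,1\}$ take values in $[0,1]$, have compact support in $\Omega$, and tend to $1$ in $\Omega$. Since $d$ is $1$-Lipschitz,
\begin{equation}\label{m}
|D\chi_n(x,y)|\le m(x,y):=\min\Bigl\{1,\frac{|x-y|}{d(x)}\Bigr\}\qquad(x\in\Omega,\ y\in\R^N).
\end{equation}
As $D(\chi_nu)=\chi_n(y)Du+u(x)D\chi_n$, both $|Du|$ and $|D(\chi_nu)|$ are bounded on $E\times\R^N$ by
\[
G(x,y):=|Du(x,y)|+u(x)\,m(x,y).
\]
We have $G\in L^p(E\times\R^N,\mu)$. This follows from \eqref{level}, because \eqref{exterior} gives
\[
\iint_{E\times\R^N}u(x)^p\,m^p\,d\mu=C\int_E\frac{u^p}{d^{sp}}\,dx\le C\iint_{E\times\Omega^c}|Du|^p\,d\mu .
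\]

Let $\phi_n=(\chi_nu-v-t)_+$. It lies in $W^{s,p}_{loc}(\Omega)$ and has compact support, so $\phi_n\in\mathbb T$. It vanishes outside $E\cap U\cap\{u>v\}$. Subtracting the inequalities for $u$ and $v$, we find that $F_n:=(J(Du)-J(Dv))\,D\phi_n$ satisfies
\begin{equation}\label{tested}
\iint_{\R^{2N}}F_n\,d\mu\le\int_\Omega K_\delta\,(u^{-\gamma}-v^{-\gamma})\,\phi_n\,dx\le0 .
\end{equation}
At each point, $D\phi_n$ lies between $0$ and $D(\chi_nu)-Dv$. Since $J$ is increasing, $F_n$ can be negative only where $Dv$ lies between $Du$ and $D(\chi_nu)$. At such a point of $E\times\R^N$ we have $|Dv|\le G$. Therefore
\begin{equation}\label{minorant}
F_n\ge-4G^p\quad\text{on }E\times\R^N .
\end{equation}
Moreover, $F_n$ is symmetric in $(x,y)$ and vanishes on $E^c\times E^c$. So the $F_n$ have a common integrable lower bound, and Fatou's lemma applies in \eqref{tested}. With $\phi=(u-v-t)_+$, it gives
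\[
\iint_{\R^{2N}}(J(Du)-J(Dv))\,D\phi\,d\mu\le0 .
\]
This integrand is nonnegative, since $D\phi$ lies between $0$ and $Du-Dv$. On $\{\phi>0\}\times\Omega^c$ it equals $(u(x)^{p-1}-v(x)^{p-1})\phi(x)>0$. Hence $\phi=0$ a.e., and we let $t\to0$.
\end{proof}

\section{Construction of barrier functions}\label{sec:bar}
For $0<\alpha\le s$, put
\[
\beta=sp-\alpha(p-1),\qquad k_\alpha(t)=J\bigl(1-(1+t)_+^\alpha\bigr).
\]
The function $k_\alpha$ is nonincreasing. From $|1-(1+t)_+^\alpha|\le|1-(1+t)_+^s|\le|t|^s$ we get
\begin{equation}\label{k}
|k_\alpha(t)|\le|t|^{s(p-1)}\qquad(t\in\R).
\end{equation}
The following half-space computation is known; see \cite[Section 3]{IMS} for $\alpha=s$ and \cite{JL,AGW} for $\alpha<s$. We include a proof, using the inversion and the primitive that appear in \cite{IMS,AGW}.

\begin{Lem}\label{flat}
The function
\[
c_\alpha(\epsilon)=2\int_{|z|>\epsilon}\frac{k_\alpha(z_N)}{|z|^{N+sp}}\,dz
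\]
is bounded on $(0,\infty)$ and has a limit $c_\alpha$ as $\epsilon\to0$. Moreover, $c_s=0$, and $c_\alpha>0$ for $\alpha<s$.
\end{Lem}
\begin{proof}
Near $0$ we have $k_\alpha(t)=-J(\alpha t)+O(|t|^p)$. With \eqref{k}, this gives $|k_\alpha(t)+k_\alpha(-t)|\le C\min\{|t|^p,|t|^{s(p-1)}\}$. Pairing $z$ with $-z$ proves the first assertion, with the absolutely convergent expressions
\begin{equation}\label{calpha}
c_\alpha=\int_{\R^N}\frac{k_\alpha(z_N)+k_\alpha(-z_N)}{|z|^{N+sp}}\,dz
=b\int_\R\frac{k_\alpha(t)+k_\alpha(-t)}{|t|^{1+sp}}\,dt .
\end{equation}
Here $b=b(N,s,p)>0$ comes from integrating in $z_1,\dots,z_{N-1}$. In particular,
\[
\frac{c_s}{2b}=\lim_{\epsilon\to0}\int_{|y-1|>\epsilon}\frac{J(1-y_+^s)}{|1-y|^{1+sp}}\,dy .
\]
The half-line $y<0$ contributes $\frac1{sp}$, and the interval $(1+\epsilon,\frac1{1-\epsilon})$ contributes $O(\epsilon^{p-sp})$. Substituting $y\mapsto1/y$ on $(\frac1{1-\epsilon},\infty)$, we obtain
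\[
\frac{c_s}{2b}=\frac1{sp}+\int_0^1\frac{(1-y^s)^{p-1}(1-y^{s-1})}{(1-y)^{1+sp}}\,dy
=\frac1{sp}+\frac1{sp}\left[\frac{(1-y^s)^p}{(1-y)^{sp}}\right]_0^1=0 .
\]
If $\alpha<s$, strict concavity of $\tau\mapsto\tau^{\alpha/s}$ gives $1-y^\alpha>\frac\alpha s(1-y^s)$ for $y\ge0$, $y\ne1$. So $k_\alpha(t)>(\alpha/s)^{p-1}k_s(t)$ for $t\ne0$, and \eqref{calpha} yields $c_\alpha>(\alpha/s)^{p-1}c_s=0$.
\end{proof}

We now pass from the half-space to $\Omega$. For $\alpha=s$, the next statement recovers \cite[Theorem 3.6]{IMS}.

\begin{thm}\label{barrier}
Let $0<\alpha\le s$. Then $\fpl d^\alpha$ exists at every point of $\Omega_{R/2}$, and
\begin{equation}\label{expansion}
\bigl|\fpl d^\alpha-c_\alpha d^{-\beta}\bigr|\le C\,d^{s-\beta}\quad\text{in }\Omega_{R/2},
\end{equation}
with $C=C(N,s,p,R)$. Moreover, $\mathcal E(d^\alpha,\phi)=\int_{\Omega_{R/2}}\phi\,\fpl d^\alpha\,dx$ for all $\phi\in\mathbb T$ vanishing outside $\Omega_{R/2}$.
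\end{thm}
\begin{proof}
Fix $x\in\Omega_{R/2}$, let $r=d(x)$, and take $e$ from \eqref{taylor}. Set
\[
g(t)=J\bigl(r^\alpha-(r+t)_+^\alpha\bigr)=r^{\alpha(p-1)}k_\alpha(t/r),\qquad
h(z)=g\bigl(d(x+z)-r\bigr)-g(e\cdot z).
\]
Then $g$ is nonincreasing, and $|g(t)|\le r^{s-\beta}|t|^{s(p-1)}$ by \eqref{k}. By rotation and scaling,
\begin{equation}\label{split}
L_\epsilon d^\alpha(x)=c_\alpha(\epsilon/r)\,r^{-\beta}+2\int_{|z|>\epsilon}\frac{h(z)}{|z|^{N+sp}}\,dz .
\end{equation}

We estimate $I(\lambda)=\int_{|z|<\lambda}|h(z)|\,dz$. Let first $\lambda\le R$, and put $a=\lambda^2/R\le\lambda$. For $|z|<\lambda$, \eqref{taylor} shows that both $g(d(x+z)-r)$ and $g(e\cdot z)$ lie between $g(e\cdot z+a)$ and $g(e\cdot z-a)$. Enclosing the ball in a cube with an edge parallel to $e$, we get
\begin{equation}\label{telescope}
\begin{split}
I(\lambda)&\le(2\lambda)^{N-1}\int_{-\lambda}^{\lambda}\bigl(g(t-a)-g(t+a)\bigr)\,dt\\
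&=(2\lambda)^{N-1}\int_{-a}^{a}\bigl(g(t-\lambda)-g(t+\lambda)\bigr)\,dt
\ \le\ C\,r^{s-\beta}\lambda^{N+1+s(p-1)} .
\end{split}
\end{equation}
For $\lambda>R$ we use only $|d(x+z)-r|\le|z|$, which gives $I(\lambda)\le Cr^{s-\beta}\lambda^{N+s(p-1)}$. By Fubini's theorem,
\[
\int_{\R^N}\frac{|h(z)|}{|z|^{N+sp}}\,dz=(N+sp)\int_0^\infty\frac{I(\lambda)}{\lambda^{N+sp+1}}\,d\lambda
\le C\,r^{s-\beta}\int_0^\infty\frac{\min\{\lambda,1\}}{\lambda^{1+s}}\,d\lambda\le C\,r^{s-\beta}.
\]
Letting $\epsilon\to0$ in \eqref{split} proves \eqref{expansion}.

The same bound and Lemma \ref{flat} give $|L_\epsilon d^\alpha|\le Cd^{-\beta}$ in $\Omega_{R/2}$, uniformly in $\epsilon$. For $\phi$ as in the statement, symmetry yields
\[
\iint_{|x-y|>\epsilon}J(Dd^\alpha)\,D\phi\,d\mu=\int_{\Omega_{R/2}}\phi\,L_\epsilon d^\alpha\,dx .
\]
Since $\mathcal E(d^\alpha,\phi)$ converges absolutely and $\phi$ has compact support, dominated convergence applies on both sides as $\epsilon\to0$.
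\end{proof}

\section{H\"older and Sobolev regularity}\label{sec:reg}
\begin{proof}[Proof of Theorem \ref{main}]
The function $f=K_\delta u^{-\gamma}$ is locally bounded in $\Omega$. By Proposition \ref{interior}, $u$ is continuous in $\Omega$. Thus on each compact set $\Omega\setminus\Omega_\eta$ it lies between two positive constants. For $0<\alpha\le s$ and $\beta=sp-\alpha(p-1)$ we have
\begin{equation}\label{exponents}
\beta-(\delta+\alpha\gamma)=(\gamma+p-1)(\alpha^\star-\alpha).
\end{equation}

\smallskip\noindent\textbf{Lower bound.}
Take $\alpha=\min\{\alpha^\star,s\}$. Then $\fpl d^\alpha\le Cd^{-\delta-\alpha\gamma}$ in $\Omega_{R/2}$ by \eqref{expansion}. Indeed, if $\alpha=\alpha^\star$ then $\beta=\delta+\alpha\gamma$, while if $\alpha=s$ then $c_s=0$ and $\beta=s$, so that $\fpl d^s$ is bounded. By \eqref{weight}, for all small $A>0$,
\[
\fpl(Ad^\alpha)\le CA^{p-1}d^{-\delta-\alpha\gamma}\le K_\delta\,(Ad^\alpha)^{-\gamma}\quad\text{in }\Omega_{R/2}.
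\]
By the last assertion of Theorem \ref{barrier}, $Ad^\alpha$ is a subsolution in $\Omega_{R/2}$. For small $A$ we also have $Ad^\alpha\le u$ in $\Omega\setminus\Omega_{R/2}$. Theorem \ref{WCP} gives
\begin{equation}\label{lower}
u\ge c\,d^{\min\{\alpha^\star,s\}}\quad\text{in }\Omega.
\end{equation}

\smallskip\noindent\textbf{Upper bound.}
From now on, $\alpha=s-\epsilon$ in case (i) and $\alpha=\alpha^\star$ in case (ii). Thus $\alpha<s$ and $\alpha\le\alpha^\star$. Since $c_\alpha>0$, \eqref{expansion} and \eqref{exponents} provide $\eta\in(0,R/2)$ such that
\[
\fpl d^\alpha\ge\frac{c_\alpha}2\,d^{-\beta}\ge\frac{c_\alpha}2\,d^{-\delta-\alpha\gamma}\quad\text{in }\Omega_\eta .
\]
So $Ad^\alpha$ is a supersolution in $\Omega_\eta$ as soon as $c_\alpha A^{\gamma+p-1}\ge2\,\mathcal C_2$. For large $A$ we also have $u\le Ad^\alpha$ in $\Omega\setminus\Omega_\eta$. Theorem \ref{WCP} gives
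\begin{equation}\label{upper}
u\le C\,d^\alpha\quad\text{in }\R^N.
\end{equation}

\smallskip\noindent\textbf{H\"older continuity.}
This step is the usual one, as in \cite{RS1,IMS,AGW}. Since $d$ is bounded, \eqref{lower} implies $u\ge cd^{\alpha^\star}$. Hence
\[
0\le f\le Cd^{-\delta-\gamma\alpha^\star}=Cd^{\alpha^\star(p-1)-sp}\le Cd^{\alpha(p-1)-sp}\quad\text{in }\Omega.
\]
Let $x\in\Omega$ and $r=d(x)/5$. Then $r^{sp}f\le Cr^{\alpha(p-1)}$ in $B_{2r}(x)$, and \eqref{upper} gives $u(y)\le C(r+|x-y|)^\alpha$ for all $y\in\R^N$. As $\alpha(p-1)<sp$, each of the three terms on the right of \eqref{int} is at most $Cr^\alpha$. Therefore, for $0<\omega<\min\{1,\frac{sp}{p-1}\}$,
\begin{equation}\label{local}
|u(x)-u(y)|\le C\,d(x)^{\alpha-\omega}|x-y|^\omega\quad\text{if }|x-y|<d(x)/40,
\end{equation}
with $C$ independent of $x$ and $y$.

Now let $x,y\in\R^N$ with $d(y)\le d(x)$. If $|x-y|<d(x)/40$, we apply \eqref{local} with $\omega=\alpha$. Otherwise, \eqref{upper} gives $|u(x)-u(y)|\le Cd(x)^\alpha\le C|x-y|^\alpha$. Thus $u\in C^\alpha(\R^N)$.
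\end{proof}

\begin{proof}[Proof of Corollary \ref{sobolev}]
Choose $s<\omega<\min\{1,\frac{sp}{p-1}\}$ and let $m$ be as in \eqref{m}. If $x\in\Omega$ and $u(y)\le u(x)$, then \eqref{upper} and \eqref{local} give
\[
0\le u(x)^\theta-u(y)^\theta\le\theta u(x)^{\theta-1}(u(x)-u(y))\le C\,d(x)^{\theta\alpha^\star}m(x,y)^\omega .
\]
Integrating and using symmetry, we get $[u^\theta]_{s,p}^p\le C\int_\Omega d^{(\theta\alpha^\star-s)p}\,dx$. The reverse inequality, with another constant, follows from \eqref{exterior} and \eqref{lower}. The last integral is finite exactly when $(\theta\alpha^\star-s)p>-1$.
\end{proof}

\appendix
\section{Appendix}
The following purely interior result is \cite[Theorem 1.2]{GL} for $1<p<2$. For $p\ge2$ it is \cite[Theorem 1.4]{BLS}, combined with the local boundedness in \cite[Theorem 3.2 and Remark 3.3]{BLS}. The estimate in \cite{BLS} has $B_r$ in place of $B_{2r}$, and implies the form below.

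\begin{pro}\label{interior}
Let $0<\omega<\min\{1,\frac{sp}{p-1}\}$ and $f\in L^\infty_{loc}(\Omega)$. Suppose that $u\in W^{s,p}_{loc}(\Omega)\cap L^p(\R^N)$ satisfies $\mathcal E(u,\phi)=\int_\Omega f\phi\,dx$ for all $\phi\in\mathbb T$. Then $u\in C^\omega_{loc}(\Omega)$. Moreover, there is $C=C(N,s,p,\omega)$ such that, whenever $B_{4r}(x)\Subset\Omega$,
\begin{equation}\label{int}
\begin{split}
r^\omega[u]_{C^\omega(B_{r/8}(x))}\le C\biggl[\|u\|_{L^\infty(B_{2r}(x))}
&+\Bigl(r^{sp}\int_{|y-x|>2r}\frac{|u(y)|^{p-1}}{|x-y|^{N+sp}}\,dy\Bigr)^{\frac1{p-1}}\\
&+\bigl(r^{sp}\|f\|_{L^\infty(B_{2r}(x))}\bigr)^{\frac1{p-1}}\biggr].
\end{split}
\end{equation}
\end{pro}

\begin{thebibliography}{99}
\bibitem{AGS} Adimurthi, J. Giacomoni and S. Santra, \emph{Positive solutions to a fractional equation with singular nonlinearity}, J. Differential Equations 265 (2018), 1191--1226.

\bibitem{AGW} R. Arora, J. Giacomoni and G. Warnault, \emph{Regularity results for a class of nonlinear fractional Laplacian and singular problems}, arXiv:2009.11630 (2020). Statement numbers refer to this version.

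\bibitem{BLS} L. Brasco, E. Lindgren and A. Schikorra, \emph{Higher H\"older regularity for the fractional $p$-Laplacian in the superquadratic case}, Adv. Math. 338 (2018), 782--846.

\bibitem{CMSS} A. Canino, L. Montoro, B. Sciunzi and M. Squassina, \emph{Nonlocal problems with singular nonlinearity}, Bull. Sci. Math. 141 (2017), 223--250.

\bibitem{CRT} M. G. Crandall, P. H. Rabinowitz and L. Tartar, \emph{On a Dirichlet problem with a singular nonlinearity}, Comm. Partial Differential Equations 2 (1977), 193--222.

\bibitem{DQ1} L. M. Del Pezzo and A. Quaas, \emph{A Hopf's lemma and a strong minimum principle for the fractional $p$-Laplacian}, J. Differential Equations 263 (2017), 765--778.

\bibitem{DQ2} L. M. Del Pezzo and A. Quaas, \emph{Large harmonic functions for the fractional $p$-Laplacian}, arXiv:2612.22168 (2026).

\bibitem{GL} P. Garain and E. Lindgren, \emph{Higher H\"older regularity for the fractional $p$-Laplace equation in the subquadratic case}, Math. Ann. 390 (2024); arXiv:2310.03600.

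\bibitem{GKS} J. Giacomoni, D. Kumar and K. Sreenadh, \emph{Interior and boundary regularity results for strongly nonhomogeneous $p,q$-fractional problems}, arXiv:2102.06080 (2021).

\bibitem{IM} A. Iannizzotto and S. Mosconi, \emph{On boundary regularity for the fractional $p$-Laplacian with unbounded reactions}, arXiv:2607.28436 (2026).

\bibitem{IMS} A. Iannizzotto, S. Mosconi and M. Squassina, \emph{Global H\"older regularity for the fractional $p$-Laplacian}, Rev. Mat. Iberoam. 32 (2016), 1353--1392.

\bibitem{JL} L. Jin and Y. Li, \emph{A Hopf's lemma and the boundary regularity for the fractional $p$-Laplacian}, arXiv:1711.02707 (2017).

\bibitem{LM} A. C. Lazer and P. J. McKenna, \emph{On a singular nonlinear elliptic boundary-value problem}, Proc. Amer. Math. Soc. 111 (1991), 721--730.

\bibitem{LL} E. Lindgren and P. Lindqvist, \emph{Fractional eigenvalues}, Calc. Var. Partial Differential Equations 49 (2014), 795--826.

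\bibitem{RS1} X. Ros-Oton and J. Serra, \emph{The Dirichlet problem for the fractional Laplacian: regularity up to the boundary}, J. Math. Pures Appl. 101 (2014), 275--302.

\bibitem{RS2} X. Ros-Oton and J. Serra, \emph{Boundary regularity estimates for nonlocal elliptic equations in $C^1$ and $C^{1,\alpha}$ domains}, Ann. Mat. Pura Appl. 196 (2017), 1637--1668.
\end{thebibliography}
\end{document}
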